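\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}

\newcommand{\eq}[1]{(\ref{#1})}
\newcommand{\Eq}[1]{Eq.~(\ref{#1})}
\newcommand{\Eqs}[1]{Eqs.~(\ref{#1})}
\newcommand{\B}[1]{{\bm{#1}}}
\newcommand{\C}[1]{{\mathcal{#1}}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Deterministic Self-Similar Plane Jets with an Arbitrary Opening Angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether a plane turbulent jet needs randomness in order to
spread, as was concluded from its vortex-street model. We prove that,
for the Euler equations with non-negative local dissipation, it does
not. For every opening angle and every smooth mean profile there is an
exact weak solution that is periodic in time near almost every point
and reproduces itself under rescaling. Such solutions can match exactly
the mean velocity, Reynolds stress, energy flux and dissipation of a
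random jet. For small angles $\alpha$ we also construct solutions that
consist of K\'arm\'an streets, up to a fraction $O(\sqrt\alpha)$ of the
energy. What a jet does need is dissipation and shear stress. An exact
sum rule for the stress bounds the angle by the fluctuation energy, and
the deterministic solutions show that this bound is sharp.
\end{abstract}

\maketitle

\noindent{\bf Introduction:} We consider the origin of the spreading of
a free plane jet. Far from the orifice its half-width grows as
$b=\alpha x$, with $\alpha\approx0.1$, its centerline velocity decays as
$x^{-1/2}$, and its large-scale motion resembles a staggered vortex
street~\cite{Pope,GT}. L'vov, Pomyalov, Procaccia and
Govindarajan~\cite{LPPG} found that a self-similar street reproduces the
mean profile, but that the mean flow carries its vortices along a slope
$0.3\,\alpha$ instead of the required $0.75\,\alpha$. They inferred that
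every deterministic model closes the jet. They attributed the spreading
to randomness, and estimated $\alpha\approx0.13$ from fluctuating core
sizes with two fitted parameters. Later theories~\cite{CV,MH} address
the scaling laws and the averaged equations. To our knowledge the claim
about deterministic models has not been decided.

In this Letter we first derive what any self-similar jet must satisfy,
random or not. Secondly, we prove that randomness can be removed from a
jet without changing its mean budgets. This yields deterministic jets of
every angle, and a sharp bound on the angle. Finally we build a
deterministic spreading jet out of vortex streets. As in
Ref.~\cite{LPPG}, ``deterministic'' means a single velocity field with
no random parameters. Our fields, in addition, solve the equations of
motion.

The method is the convex integration of De~Lellis and
Sz\'ekelyhidi~\cite{DS}, which was applied to a shear layer in
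Ref.~\cite{Sz} and extended to the local energy balance by Gebhard and
Kolumb\'an~\cite{GK}. The iteration below follows these works, and
condition~\eq{adm} is of the type introduced in Ref.~\cite{GK}. New here
are the scaling symmetry, the periodicity with exactly prescribed time
averages, and the jets themselves.\\

\noindent{\bf The balance equations:} Let $\B r=(x,y)$, with polar
coordinates $r,\theta$ and the orifice at $r=0$. For $r>0$ we write the
balances of mass, momentum and energy, in the sense of distributions, as
\begin{equation}\label{bal}
\begin{gathered}
\nabla\cdot\B v=0\,,\qquad \partial_t\B v+\nabla\cdot\Pi=0\,,\\
\partial_te+\nabla\cdot\B m=-\varepsilon\le0\,,
\end{gathered}
\end{equation}
with a symmetric momentum flux $\Pi$. We define
\begin{equation}\label{RT}
\begin{gathered}
p=\tfrac12\tr\Pi-e\,,\qquad R=\Pi-\B v\otimes\B v-pI\,,\\
\B T=\B m-(e+p)\B v-R\B v\,,
\end{gathered}
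\end{equation}
so that $k\equiv\frac12\tr R=e-\frac12|\B v|^2$. When $R=0$ and
$\B T=0$, \Eqs{bal} are the Euler equations with pressure $p$ and local
dissipation $\varepsilon$~\cite{DR}. The averages of a statistically
steady plane jet at infinite Reynolds number also obey \Eqs{bal}, even
when its fluctuations are three-dimensional. Then $\B v$ and $p$ are the
mean velocity and pressure, $R$ is the in-plane Reynolds stress, and
$\B m$ is the total energy flux.

Self-similarity at constant momentum flux means
\begin{equation}\label{scal}
\B v(\lambda\B r,\lambda^{3/2}t)=\lambda^{-1/2}\B v(\B r,t)\,,
\end{equation}
with $\Pi$ and $e$ scaling like $v^2$, $\B m$ like $v^3$, and
$\varepsilon$ like $v^3/r$. The mean energy flux through a circle then
obeys $\Phi(\lambda r)=\lambda^{-1/2}\Phi(r)$, and the difference is
dissipated between the two circles. But $\varepsilon=0$ for Euler flows
with a H\"older exponent above $1/3$~\cite{DR}. Hence \emph{a
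self-similar Euler jet that carries energy downstream cannot be smooth,
whether it is random or not}. The role of randomness must therefore be
decided among weak solutions.\\

\noindent{\bf The stress that opens the jet:} Consider a steady,
mirror-symmetric mean state that obeys \Eq{scal} for all $\lambda$. Its
stream function is $\sqrt r\,G(\theta)$ with odd $G$, so that
$v_r=G'/\sqrt r$ and $v_\theta=-G/2\sqrt r$. Assume that outside a wedge
$|\theta|<\theta_0<\pi$ the flow is potential and $R=0$. Then
$G=A\cos(\theta/2)$ for $\theta_0\le\theta\le\pi$. This is the flow into
a line sink~\cite{Taylor} that has entrained the flux $Q=2A\sqrt r$.

Since $\Pi\propto1/r$, the momentum balance reduces to
$\partial_\theta\Pi_{r\theta}=\Pi_{\theta\theta}$ and
$\partial_\theta\Pi_{\theta\theta}=-\Pi_{r\theta}$. Matching to the
outer flow gives, for all $\theta$,
\begin{equation}\label{Pi}
r\Pi_{r\theta}=\tfrac18A^2\sin\theta\,,\qquad
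r\Pi_{\theta\theta}=\tfrac18A^2\cos\theta\,.
\end{equation}
Subtracting $v_rv_\theta$ we find the shear stress:
\begin{equation}\label{shear}
rR_{r\theta}=\tfrac12GG'+\tfrac18A^2\sin\theta\,.
\end{equation}
We integrate it using $G(0)=G(\pi)=0$, and recall that a covariance
satisfies $|R_{r\theta}|\le k$. The result is
\begin{equation}\label{sum}
\frac{Q^2}{r}=16\int_0^\pi R_{r\theta}\,r\,d\theta
\ \le\ 8\int_{-\pi}^{\pi}k\,r\,d\theta\,.
\end{equation}
This holds for any profile, without the boundary-layer approximation.

To display the angle, take the centerline velocity to be $r^{-1/2}$ and
write $G=\alpha F(\zeta)\cos(\theta/2)$ with $\zeta=\theta/\alpha$. Here
$f=F'$ is the normalized profile up to $O(\alpha^2)$, with $f(0)=1$,
$f(1)=\frac12$, and $F=F_\infty$ for $\zeta\ge\zeta_0=\theta_0/\alpha$.
With $k^\ddag=rk$, \Eqs{shear} and \eq{sum} become
\begin{subequations}
\begin{eqnarray}
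rR_{r\theta}&=&\frac\alpha2Ff\cos^2\frac\theta2
+\frac{\alpha^2}8(F_\infty^2-F^2)\sin\theta\,,~~~~\label{slender}\\
\alpha&\le&\frac2{F_\infty^2}\int_{-\zeta_0}^{\zeta_0}k^\ddag\,d\zeta\,.
\label{bound}
\end{eqnarray}
\end{subequations}
The leading term $\alpha Ff/2$ is the familiar boundary-layer
result~\cite{Pope}. The bound~\eq{bound} is linear in the fluctuation
\emph{energy}, whereas the estimate of Ref.~\cite{LPPG} is linear in the
fluctuation amplitude.

Two remarks on that estimate follow. First, $v_\theta<0$ wherever $G>0$,
so the mean streamlines cross the rays toward the axis in every
entraining jet. Inward mean sweeping thus cannot distinguish a random
jet from a deterministic one.

Second, the random parallel street of Ref.~\cite{LPPG} carries no shear
stress. Reflecting $x\to-x$ and exchanging vortices $n$ and $-n$
preserves the stream-wise velocity and reverses the transverse one. For
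independent, identically distributed core radii the ensemble is
unchanged. The product of the two velocities therefore averages to zero
over a period, however strong the randomness. Nor would a different
orientation of the fluctuations suffice. For a Gaussian profile
$Ff\approx0.45$ at $\zeta=0.75$. Random motion with the variance $0.006$
fitted in Ref.~\cite{LPPG}, in both components and perfectly correlated,
supplies the stress only for $\alpha\approx0.012/0.45\approx0.03$.\\

\noindent{\bf The deterministic jet:} Fix $\lambda=2^{2/3}$, so that
each rescaling doubles the time scale. For given $L,\tau>0$ divide the
plane into shells
\[
\Sigma_n=\{L\lambda^n<\max(|x|,|y|)<L\lambda^{n+1}\}\,.
\]
We call a solution of \Eqs{bal} with continuous $\B v,\Pi,e,\B m$ a
\emph{background} if it obeys \Eq{scal} for this $\lambda$, has the time
period $2^n\tau$ in $\Sigma_n$, and at each point has either $R=0$ and
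$\B T=0$, or
\begin{equation}\label{adm}
\rho>0\,,\qquad 2\sqrt{\tr R}+4|\B T|/\rho<W\,.
\end{equation}
Here $\rho$ is the smaller eigenvalue of $R$, and $W=W_0/\sqrt r$ with a
constant $W_0$.

\smallskip\noindent{\it Theorem. For every background there is a weak
solution $\B u$ of the Euler equations for $r>0$ and all $t$, with the
same pressure, dissipation, scaling symmetry and periods, such that:

\noindent(i) at almost every point the time averages of $\B u$,
$\B u\otimes\B u+pI$ and $(\frac12|\B u|^2+p)\B u$ equal those of
$\B v$, $\Pi$ and $\B m$;

\noindent(ii) $|\B u-\B v|\le W$, and $\B u=\B v$ where $R=0$;

\noindent(iii) $\int|\B u-\B v|^2\le2\int\tr R$, with both integrals over
$\Sigma_0\times(0,\tau)$.}\smallskip

The proof replaces the stress $R$ by successively finer waves. We work
in the bounded open set $\Omega\subset\Sigma_0\times(0,\tau)$ where
$\rho>0$. The pressure $p$ stays fixed, so a state is a point
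$Y=(\B v,\Pi,\B m)$ of $\mathbb R^7$, with $e$, $R$ and $\B T$ given by
\Eqs{RT}. The background is denoted by $Y_0$, and its velocity by
$\B v_0$.

\emph{1. Admissible states.} A definite velocity $\B a$ has the state
\[
Y[\B a]=\big(\B a,\ \B a\otimes\B a+pI,\ (\tfrac12|\B a|^2+p)\B a\big)\,.
\]
Let $\C C$ be the convex hull of these states for $|\B a-\B v_0|\le W$.
Thus $Y\in\C C$ when some distribution of $\B a$ in this disc has mean
$\B v$, covariance $R$, and
$\frac12\langle|\B w|^2\B w\rangle=\B T$, where $\B w=\B a-\B v$. We
call the interior points of $\C C$ admissible. The set $\C C$ is the
image of a fixed convex body under an invertible affine map that depends
continuously on $(\B r,t)$. Admissibility is therefore an open condition
in $(\B r,t,Y)$.

To see that $Y_0$ is admissible, take any state with $\rho>0$. Write
$\B T=|\B T|\B n$ with a unit vector $\B n$, and define $q\ge\sqrt\rho$
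by $q-\rho/q=4|\B T|/\rho$. Mix two distributions of $\B w$ with equal
weights. The first has zero mean and takes the values $q\B n$ and
$-(\rho/q)\B n$. Its second and third moments along $\B n$ are $\rho$
and $4|\B T|$. The second takes with equal probability the four values
$\pm\sqrt{2\nu_i}\,\B n_i$, where $\nu_i,\B n_i$ are the eigenvalues and
unit eigenvectors of $2R-\rho\,\B n\otimes\B n$. The mixture has the
required $R$ and $\B T$, and
$|\B w|\le2\sqrt{\tr R}+4|\B T|/\rho$. By the strict
inequalities~\eq{adm}, all states near $Y_0$ lie in $\C C$.

\emph{2. A direction of oscillation.} Let $Y$ be admissible and put
$D=\tr R>0$. By Carath\'eodory's theorem, $Y=\sum_{i=1}^8\pi_iY[\B a_i]$
with probabilities $\pi_i$, of which we let $\pi_1$ be the largest. Then
\[
D\le\sum_i\pi_i|\B a_i-\B a_1|^2\le14W\max_i\pi_i|\B a_i-\B a_1|\,.
\]
For the maximizing $i$ set $\B a=\B a_i$, $\B a'=\B a_1$, $s=\pi_i/2$
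and $\Delta=Y[\B a]-Y[\B a']$. The states $Y\pm2s\Delta$ lie in $\C C$,
so $Y\pm s\Delta$ are admissible. They remain so after a small change of
$\B a$, by which we arrange
\begin{equation}\label{seg}
\B a\times\B a'\ne0\,,\qquad s|\B a-\B a'|\ge D/(30W)\,.
\end{equation}

\emph{3. A localized wave.} In Cartesian coordinates $x_1,x_2$, with
subscripts on $h$ denoting derivatives, define
\[
\C V[h]=(-h_{12},h_{11})\,,
\]
\[
\C S[h]=\begin{pmatrix}2h_{2t}&-h_{1t}\\-h_{1t}&0\end{pmatrix},\quad
\C A[h]=\begin{pmatrix}h_{22}&-h_{12}\\-h_{12}&h_{11}\end{pmatrix}.
\]
For every $h$ one has $\nabla\cdot\C V=0$,
$\partial_t\C V+\nabla\cdot\C S=0$ and $\nabla\cdot\C A=0$. Hence, for
any constants $\mu,\sigma,\beta$, the perturbation $\delta Y$ given by
\begin{equation}\label{wave}
\begin{gathered}
\delta\B v=\mu\C V[h]\,,\qquad\delta\Pi=\mu\C S[h]+\sigma\C A[h]\,,\\
\delta\B m=\beta\C V[h]-(0,\mu h_{tt})-\tfrac12\sigma\nabla h_t
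\end{gathered}
\end{equation}
solves \Eqs{bal} with $\delta e=\frac12\tr\delta\Pi$ and zero
dissipation.

Rotate the axes so that $\B a=(c,a_2)$ and $\B a'=(c,a_2')$. By
\Eq{seg}, $c\ne0$. Put $\mu=a_2-a_2'$ and $\sigma=a_2^2-a_2'^2$. Then
\[
\Delta=\Big((0,\mu),\
\begin{pmatrix}0&c\mu\\c\mu&\sigma\end{pmatrix},\
(\tfrac12c\sigma,\ \beta-\mu c^2)\Big)\,,
\]
where the last entry defines $\beta$. In \Eqs{wave} take
\begin{equation}\label{h}
h=\frac{s}{cN^3}\,\partial_t\big[\chi\sin N(x_1-ct)\big]\,.
\end{equation}
The smooth cutoff $0\le\chi\le1$ is supported in a space-time ball and
equals one on half of its volume. Differentiation gives
\begin{equation}\label{lead}
\delta Y=s\chi\cos[N(x_1-ct)]\,\Delta+O(1/N)\,.
\end{equation}
Because $h$ is a time derivative, $\int\delta Y\,dt=0$ exactly at every
point.

\emph{4. Iteration.} Let $Y_j$ be continuous and admissible in $\Omega$,
with $D=D_j$. Apply step 2 at a point. In every sufficiently small
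closed ball around it, $Y_j\pm s\Delta$ are admissible and $D_j$ is at
most twice its central value. By Vitali's covering theorem, finitely
many disjoint balls of this kind carry half of $\int_\Omega D_j^2$.
Place a wave in each ball and call the sum $\delta Y_j$. For large $N$,
\Eqs{seg} and \eq{lead} show that $Y_{j+1}=Y_j+\delta Y_j$ is
admissible and that, in $L^2(\Omega)$,
\begin{equation}\label{gain}
\|\delta Y_j\|^2\ge c_0\int_\Omega D_j^2\,.
\end{equation}
The constant $c_0>0$ depends only on the maximum of $W$ in $\Sigma_0$.
The waves tend weakly to zero as $N\to\infty$. For a given $\delta_0>0$
we may therefore also require
\[
|(\delta Y_i,\delta Y_j)|\le2^{-i-j}\ \ (i<j)\,,\quad
|(\B v_0,\delta\B v_j)|\le2^{-j}\delta_0\,.
\]
All the $Y_j$ take values in one bounded set. Expanding
$\|Y_j-Y_0\|^2$ thus gives $\sum_j\|\delta Y_j\|^2<\infty$, and the same
expansion shows that $Y_j$ is a Cauchy sequence in $L^2$. Its limit lies
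in $\C C$ and, by \Eq{gain}, has $D=0$ almost everywhere. A distribution
of zero variance is concentrated at one point, so the limit is
$Y[\B u]$ for a velocity field $\B u$.

\emph{5. Filling space and time.} The difference $Y[\B u]-Y_0$, extended
by zero outside $\Omega$, is a limit of sums of waves~\eq{wave}. It
therefore solves \Eqs{bal} with zero dissipation everywhere. So do its
images under $t\to t+\tau$ and the rescaling~\eq{scal}. The images of
$\Omega$ are disjoint and locally finite for $r>0$, and they cover the
region $\rho>0$ up to a null set. Adding all these perturbations to the
background gives the Euler solution, with the stated symmetries.
Property (i) holds because every wave has zero time integral, and (ii)
follows from the definition of $\C C$. By (i),
\[
\int|\B u-\B v_0|^2=\int D_0-2(\B v_0,\B u-\B v_0)\,,
\]
which gives (iii) for small $\delta_0$. This completes the proof.\\

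\noindent{\bf Jets of any angle:} Take first the mean state of a random
self-similar jet, with continuous profiles and $R$ positive definite for
all $\theta$. By compactness it satisfies \Eq{adm} for some $W_0$. The
theorem then gives \emph{a deterministic jet with exactly the same mean
velocity, in-plane Reynolds stress, mean pressure, energy flux and
dissipation}. No measurement of these quantities can show that
randomness is needed.

Next we show that every angle occurs. Let $G$ be any smooth odd function
equal to $A\cos(\theta/2)$ for $\theta_0\le\theta\le\pi$, and let
$d(\theta)=\max(\theta_0^2-\theta^2,0)$. Define $R_{r\theta}$ by
\Eq{shear}. Choose even Lipschitz profiles $rR_{rr}$ and
$rR_{\theta\theta}$ that vanish outside the wedge and are large enough
that $r\rho\ge\delta\,d$ for some $\delta>0$. Fix $p$ by the second of
\Eqs{Pi}, and put
\[
\varepsilon=r^{-5/2}d(\theta)\,,\qquad\B m=2\varepsilon\,\B r\,.
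\]
Then $\nabla\cdot\B m=-\varepsilon$, and all of \Eqs{bal} hold. Outside
the wedge $p=-A^2/8r=-\frac12|\B v|^2$, so $\B T=0$ there. Since $\B T$
is Lipschitz in $\theta$, the ratio $\sqrt r\,|\B T|/\rho$ is bounded
inside, and we have a background. This has three consequences.

(a) The function $G$ is arbitrary inside the wedge. For any $\alpha>0$
and any smooth even $f$, there is thus a deterministic jet whose mean
stream-wise velocity is exactly $x^{-1/2}f(y/\alpha x)$ on any
prescribed bounded range of $y/\alpha x$. This includes the profile of
Ref.~\cite{LPPG} with $\alpha=0.1$.

(b) For $f\ge0$ the stress~\eq{slender} is non-negative on
$0<\theta<\pi$. Taking
$R_{rr}=R_{\theta\theta}=|R_{r\theta}|+\delta\,d/r$ with $\delta\to0$,
we approach equality in \Eqs{sum} and \eq{bound}. \emph{The bound on the
angle is sharp for every such profile.}

(c) Fix $f$ and the two normal stresses as functions of $\zeta$, the
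latter bounded below by a positive multiple of $\zeta_0^2-\zeta^2$. The
shear stress~\eq{slender} is $O(\alpha)(\zeta_0^2-\zeta^2)$, so every
sufficiently small $\alpha$ is realized with these same data. The
profile and the fluctuation intensities, which are the inputs of
Ref.~\cite{LPPG}, do not determine the angle.

For slender jets the fluctuations can also be made uniformly small. Let
$f$ be non-increasing for $\zeta>0$. Inside the wedge take
$rR_{rr}=rR_{\theta\theta}=C\alpha(\zeta_0^2-\zeta^2)$, with $C$ so
large that $r\rho\ge\alpha(\zeta_0^2-\zeta^2)$. Given the momentum
balance, the energy balance is equivalent to
$\nabla\cdot\B T=\C P-\varepsilon$, where
\[
\C P=-R:\nabla\B v-\B v\cdot\nabla k
=r^{-5/2}\big[-\tfrac12Fff'+O(\alpha)\big]\,.
\]
Now choose $\varepsilon=-\frac12\gamma\,r^{-5/2}Fff'\ge0$, with
$\gamma=1+O(\alpha)$ fixed by $\int(\C P-\varepsilon)\,d\theta=0$. Take
$T_r=0$ and $T_\theta=r\int_0^\theta(\C P-\varepsilon)\,d\theta$. This
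flux vanishes at the edges, and
$r^{3/2}|\B T|=O(\alpha^2)(\zeta_0-|\zeta|)$. Hence \Eq{adm} holds with
$W_0=O(\sqrt\alpha)$. The velocity then never departs from its mean by
more than $O(\sqrt\alpha)$ times the centerline velocity. By \Eq{bound},
no smaller order is possible.\\

\noindent{\bf Deterministic vortex-street jet:} It remains to show that
a spreading jet can be dominated by a regular street. Garc\'ia~\cite{Ga}
proved that the point vortices of a staggered K\'arm\'an street can be
replaced by sufficiently small, nearly circular patches of uniform
vorticity. The two rows are congruent under a half-turn, and the result
is an exact Euler solution translating at nearly the point-vortex speed.
We fix one such street, moving toward positive $x$. Its mean half-width
is our unit of length, and its time period is $\tau$. Its fields are
continuous and decay exponentially in $|y|$, and the means of $v_x$ and
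$\Pi_{xx}$ are even in $y$. For small cores its energy flux $\Phi_0$ is
positive~\cite{flux}.

With $(x_1,x_2)=(x,y)$ the street can be written as
\[
\B v_*=(\Psi'(y),0)+\C V[h]\,,\quad
\Pi_*=\C S[h]+\C A[\tfrac12M|y|+g]\,,
\]
where $M$ is its momentum flux and $\Psi$ is odd and bounded. To obtain
$h$ and the oscillating part of $g$, integrate $v_{*y}$ and $\Pi_{*yy}$
twice along $x$, keeping zero mean. The means of $\Pi_{*xy}$ and
$\Pi_{*yy}$ vanish by \Eqs{bal}. The mean of $g$ follows by integrating
the mean of $\Pi_{*xx}$ twice in $y$. Both $h$ and $g$ decay
exponentially.

Let the subscript $n$ denote the street rescaled $n$ times according to
\Eq{scal}. It has half-width $\lambda^n$, period $2^n\tau$, energy flux
$\Phi_n=\lambda^{-n/2}\Phi_0$, and the same $M$. We place it in the
shell $\Sigma_n$, with $L=1/\alpha\gg1$. Let
$\eta_n(x)=\eta_0(x/\lambda^n)$ be a smooth partition of unity on $x>0$,
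in which $\eta_0$ rises monotonically, with slope $O(L^{-1/2})$, across
the \emph{merger zone} $L<x<L+\sqrt L$. It equals one until the next
such zone. Let $\phi_n$ be $\eta_n$ times a smooth even cutoff in $y/x$,
equal to one for $|y|<x/4$ and to zero for $|y|>x/2$. For $x>0$ we put
\begin{subequations}\label{chain}
\begin{eqnarray}
\B v&=&(\partial_y,-\partial_x)\textstyle\sum\phi_n\Psi_n
+\C V\big[\sum\phi_nh_n\big]\,,\\
\Pi&=&\textstyle\C S\big[\sum\phi_nh_n\big]
+\C A\big[\frac12M|y|+\sum\phi_ng_n\big]\,,~~~~\\
e&=&\textstyle k_0+\sum\phi_ne_n
-\partial_t^{-1}\sum\widetilde{\B m}_n\cdot\nabla\phi_n\,,\\
\B m&=&\textstyle\overline{\B m}+\sum\phi_n\widetilde{\B m}_n\,.
\end{eqnarray}
\end{subequations}
Tildes denote oscillating parts, and $\partial_t^{-1}$ is the primitive
with zero mean. The steady fields $\overline{\B m}$ and $k_0$ are chosen
below. For $x\le0$ all fields are zero. The mass and momentum balances
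hold identically, and the energy balance reduces to
$\nabla\cdot\overline{\B m}=-\varepsilon$.

For $\overline m_x$ we take the sum of the mean fluxes of the streets,
weighted by $\phi_n$. We multiply it by an $x$-dependent factor,
exponentially close to one for large $L$, so that
$\int\overline m_x\,dy=\Phi(x)\equiv\sum\eta_n\Phi_n$. The function
$\Phi$ is non-increasing. With a smooth bump $B\ge0$ of unit integral on
$(-1,1)$, set
\[
\varepsilon=-\Phi'\,\frac Lx\,B\Big(\frac{Ly}x\Big)\,,\quad
\overline m_y=-\int_{-\infty}^y(\varepsilon+\partial_x\overline m_x)\,dy\,.
\]
Now all of \Eqs{bal} hold, with dissipation in the merger zones only.

Consider the shell $\Sigma_0$, first with $k_0=0$. All fields vanish
outside $|y|\le x/2$. Where $\phi_0=1$ they coincide with the exact
street, up to terms exponentially small in $L$. Elsewhere only the terms
containing $\Psi_n\nabla\phi_n$ fail to decay exponentially in $|y|$.
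They give velocities $O(L^{-1/2})$ in the merger zone and $O(L^{-1})$
outside it. Therefore $|R|+|\B T|\le H$, where
\[
H=C\times\begin{cases}
e^{-\kappa|y|}+L^{-1}\,,&L<x<L+\sqrt L\,,\\
L^{-2}\,,&L+\sqrt L\le x<\lambda L\,,
\end{cases}
\]
and $C,\kappa>0$ do not depend on $L$. The integral of $H$ over
$|y|<x/2$ is $O(\sqrt L)$.

Choose $k_0$ continuous and self-similar, positive exactly for $|y|<x$,
and at least $2H$ for $|y|\le x/2$. In $\Sigma_0$ it can be taken
bounded uniformly in $L$, with integral $O(\sqrt L)$. By \Eqs{RT} it
adds $k_0I$ to $R$ and $-k_0\B v$ to $\B T$. Thus $\rho\ge k_0/2$ and
$|\B T|=O(k_0)$, so \Eq{adm} holds with $W=O(1)$ in $\Sigma_0$.

The theorem now supplies an exact solution $\B u$. By (i), outside the
merger zones its mean velocity for $|y|<x/4$ is that of the local
street, so there
\begin{equation}\label{angle}
\alpha/\lambda\le b(x)/x\le\alpha\,.
\end{equation}
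By (ii) its speed in $\Sigma_0$ is bounded uniformly in $\alpha$. The
estimates above also give $\int|\B v-\B v_*|^2=O(\sqrt L)$ over
$L<x<\lambda L$ and one period, while the street's own energy there is
of order $L$. Together with (iii), over the same region,
\begin{equation}\label{share}
\int|\B u-\B v_*|^2\Big/\int|\B v_*|^2=O(\sqrt\alpha)\,.
\end{equation}
This is a deterministic, exactly self-similar vortex-street jet with a
nonzero angle. Between mergers its rows are parallel, in line with the
tendency found in Ref.~\cite{LPPG}. It widens at the mergers, which
recur periodically, and its angle is small because they are far apart
compared with its width.\\

\noindent{\bf Summary}. In this Letter we showed that a self-similar
plane jet needs dissipation and shear stress, and that the Euler
equations can provide both without randomness. Deterministic jets exist
for every angle and profile, and slender ones can keep almost all their
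energy in vortex streets. In place of the fitted estimate of
Ref.~\cite{LPPG} we obtained the sum rule~\eq{sum} and the sharp
bound~\eq{bound}, by which weak fluctuations force a small angle.

We have not derived the observed value $\alpha\approx0.1$. Our solutions
are weak solutions, and we do not claim that they are stable, unique for
their initial data, or limits of viscous flows. They do show that the
Euler equations, self-similarity and the sign of the dissipation cannot
select that value, even when the profile and the fluctuation intensities
are given. A theory of it needs further input, such as stability or the
limit of vanishing viscosity.

\begin{thebibliography}{99}
\bibitem{flux} Let the street have speed $c>0$, spatial period $\ell$,
circulations $\pm\Gamma$ and core radius $a$. Bernoulli's law in the
co-moving frame gives $e+p=cv_x+J$. Here $J$ vanishes outside the cores,
and inside them it is a function of the co-moving stream function, of
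size $O(\Gamma^2/a^2)$. Hence $\int J(v_x-c)\,dx\,dy=0$, and over one
period $\ell\,\Phi_0=c\int(v_x^2+J)\,dx\,dy$. As $a\to0$ the first term
grows like $\Gamma^2\ln(\ell/a)$, while the second stays bounded.
\end{thebibliography}

\end{document}
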